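\documentclass[11pt,reqno]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\SL}{SL}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{Short proofs on expansion and torsion in 3-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Zung proved that there are rational homology 3-spheres which expand in every dimension, and that all such manifolds have large torsion homology. We give simpler proofs of both theorems. The first reduces to one estimate for the periods of a 1-form, and needs no triangulation. The second reduces to counting subset sums and rounding a vector. This replaces the structure theory of approximate groups and improves the torsion bound from superpolynomial to stretched exponential.
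\end{abstract}
\maketitle

\section{Introduction}

Consider a rational homology 3-sphere $M$ with a Riemannian metric. Every cycle of dimension 1 or 2 in $M$ is a boundary over $\R$. How efficiently can cycles be filled? This is recorded by the Cheeger constants: an $i$-cycle of mass $m$ has a filling of mass about $m/h_i(M)$ or less, and $h_0(M)=2/\diam(M)$. The main theorem of Zung's paper \cite{Zung} says that a large manifold can have efficient fillings in all dimensions at once.

\begin{theorem}[{\cite[Theorem 1.2]{Zung}}]\label{thm:exist}
For each of the following properties there is a sequence of rational homology 3-spheres $M_n$, of 1-bounded geometry and with $\vol(M_n)\to\infty$, which has that property.
\begin{enumerate}
\item For $i=0,1,2$ we have $1/h_i(M_n)\le(\log\vol(M_n))^C$, with $C$ independent of $n$.
\item The nonzero eigenvalues of the Hodge Laplacian on forms of all degrees are bounded below by a positive constant independent of $n$.
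\end{enumerate}
\end{theorem}

We keep Zung's construction. It thickens the 1-skeleton of a 2-complex $X$ to a closed 3-manifold, and then performs Dehn surgery of a large slope $q$ along the boundary of each face. Our contribution is a shorter proof that the result expands. A 1-form $\alpha$ on the surgered manifold has periods along the edges and around the faces' boundary curves. These form a 1-cochain $a$ and a 2-cochain $m$ on $X$, and up to errors controlled by $d\alpha$ they satisfy
\[
\partial a=0,\qquad \partial m=0,\qquad \delta a+qm=O(\norm m).
\]
The last implied constant does not depend on $q$. If the Laplacian on 1-cochains of $X$ has a bounded inverse and $q$ is large, these equations force $a$ and $m$ to be small, so $\alpha$ is nearly exact. The argument is the same in $L^1$ and in $L^2$.

Zung's other main result is that expansion forces torsion. We prove it in a stronger form.

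\begin{theorem}\label{thm:torsion}
Every Riemannian rational homology 3-sphere $M$ satisfies
\[
h_0(M)h_1(M)h_2(M)\vol(M)\le 96+144\bigl(\log_2|H_1(M,\Z)|\bigr)^2 .
\]
In particular, for each $k>0$ there is $c_k>0$, depending only on $k$, such that
\[
|H_1(M,\Z)|\ge c_k\bigl(h_0(M)h_1(M)h_2(M)\vol(M)\bigr)^k .
\]
\end{theorem}

The second inequality is \cite[Theorem 1.3]{Zung}.

\subsection{Comparison with earlier work}
The proof of Theorem~\ref{thm:exist} in \cite{Zung} triangulates the manifold and moves simplicial cycles across four kinds of surfaces, in an infinite iteration. It returns to the smooth setting through a comparison theorem for simplicial and de Rham Cheeger constants, which requires a chain homotopy built from singular kernels \cite[Proposition 3.2]{Zung}. Our period equations are dual to the relations given by Zung's surfaces. Working with forms from the start removes the triangulation, the comparison theorem and the iteration, and one hypothesis on $X$ replaces four. The only local analysis left is the Poincar\'e inequality on a few fixed compact manifolds.

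The use of the hypercube for part (1) is Zung's. For part (2) he uses quotients of buildings, while we use a known consequence of property (T) \cite{BN,BS}. Dehn surgery was used earlier by Cooper and Long \cite{CL} to kill the rational homology of a finite cover. Other families with a spectral gap on coexact 1-forms appear in \cite{AAGLZ,LL}.

The torsion bound has two halves. One is a version of Gromov's overlap argument \cite{Gromov}, which bounds $\vol(M)$ in terms of the diameter of the universal abelian cover $\widetilde M$. This half is Zung's, and we include its short proof. The harder half is to bound $\diam(\widetilde M)/\diam(M)$ in terms of $N=|H_1(M,\Z)|$. Zung obtains $O_\eps(N^\eps)$ from the scaling limit theorem of Benjamini--Finucane--Tessera \cite{BFT}, which rests on the Breuillard--Green--Tao theorem \cite{BGT}. The same bound is used in recent work of Rudd \cite{Rudd}. For finite covers with $b_1=0$ and deck group of order $N$, Zamora \cite{Zamora} gave the elementary bound $4\sqrt N$, and in the abelian case a bound $O(|S|\log N)$, where $S$ is the set of short generators. Lemma~\ref{lem:diam} gives $2+3(\log_2N)^2$ with no dependence on $S$. It uses a maximal dissociated set, a standard device in additive combinatorics (see \cite{LY}).

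\subsection{Organization of the paper}
Section~\ref{sec:cheeger} translates Cheeger constants into Poincar\'e inequalities. Section~\ref{sec:dehn} builds the manifolds, and Section~\ref{sec:expansion} proves Theorem~\ref{thm:exist}. Section~\ref{sec:torsion} proves Theorem~\ref{thm:torsion} and does not use Sections~\ref{sec:dehn} and~\ref{sec:expansion}. Two questions are left in Section~\ref{sec:questions}.

\section{Cheeger constants and Poincar\'e inequalities}\label{sec:cheeger}

Let $M$ be a closed connected oriented Riemannian 3-manifold. It has \emph{1-bounded geometry} if its sectional curvatures lie in $(-1,1)$ and its injectivity radius exceeds 1. As in \cite{Zung}, for $i=1,2$ the number $1/h_i(M)$ is the infimum of the constants $C$ such that every smooth real $i$-cycle of mass $m$ bounds a smooth current of mass at most $Cm$.

\begin{definition}
Let $P_j(M,p)$ be the infimum of the constants $C$ such that for every smooth $j$-form $\alpha$ there is a smooth closed $j$-form $\zeta$ with $\norm{\alpha-\zeta}_p\le C\norm{d\alpha}_p$.
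\end{definition}

A smooth $i$-current is a smooth $(3-i)$-form. Its boundary is its exterior derivative up to sign, and its mass is its $L^1$ norm. So for a rational homology sphere,
\begin{equation}\label{eq:dictionary}
1/h_1(M)=P_1(M,1),\qquad 1/h_2(M)=P_0(M,1).
\end{equation}
The least eigenvalue of the Hodge Laplacian on coexact $j$-forms is $P_j(M,2)^{-2}$. In dimension 3, the operators $d$ and $*$ show that every nonzero eigenvalue occurs on functions or on coexact 1-forms. Both parts of Theorem~\ref{thm:exist} therefore ask for upper bounds on $P_0$ and $P_1$.

From now on $p\in\{1,2\}$. We need the following standard local estimates.

\begin{lemma}\label{lem:local}
Let $U$ be a compact connected oriented Riemannian 3-manifold with smooth boundary. There is a constant $C$ with the following properties.
\begin{enumerate}
\item For each smooth function $u$ on the interior of $U$ there is $c\in\R$ with $\norm{u-c}_p\le C\norm{du}_p$.
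\item Each smooth 1-form $\alpha$ on $U$ is a sum $\zeta+\beta$ of forms smooth in the interior, with $d\zeta=0$ and $\norm\beta_p\le C\norm{d\alpha}_p$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (1) is the usual Poincar\'e inequality. For (2), all metrics on $U$ are comparable, so assume the metric is a product near $\partial U$. Extend $\alpha$ to the double of $U$ by reflection. The tangential components agree along $\partial U$, so the distributional derivative of the extension is the extension of $d\alpha$. Put $\beta=d^*\mathcal G\,d\alpha$, where $\mathcal G$ is the Green operator of the double. Then $d\beta=d\alpha$, and $\beta$ is smooth away from $\partial U$. The kernel of $d^*\mathcal G$ is $O(\operatorname{dist}^{-2})$, which is integrable in dimension 3, so this operator is bounded on $L^p$.
\end{proof}

An embedding of $U$ in a Riemannian 3-manifold has \emph{distortion} at most $L$ if the pulled back metric has $C^2$ norm at most $L$ and is at least $L^{-1}$ times the metric of $U$. Lemma~\ref{lem:local} then holds on the image, with $C$ multiplied by a fixed power of $L$.

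\section{Dehn surgery on a thickened graph}\label{sec:dehn}

Let $X$ be a finite connected 2-complex whose 1-skeleton $X^{(1)}$ is a simple graph with at least one edge, and whose faces are attached along embedded cycles. Orient its edges and faces, and let $\diam(X)$ be the diameter of $X^{(1)}$. Suppose $X$ has \emph{degree at most $k$}, where $k\ge2$ is an integer: each vertex lies in at most $k$ cells and each face has at most $k$ sides.

We write $A\lesssim B$ if $A\le k^CB$, and $A\lesssim_qB$ if $A\le(kq)^CB$, where $C$ is an absolute constant. It will matter that $\lesssim$ does not involve the surgery slope $q$.

\begin{construction}[Thickening]
Replace each vertex of $X^{(1)}$, of valence $n$ say, by a path with $n$ vertices, and attach one of the $n$ edges at each of them. The new graph $G$ has valence at most 3. For each vertex of $G$ take a \emph{block}, which is $S^3$ with one ball removed for each incident edge. For each edge of $G$ take a \emph{neck} $S^2\times[0,1]$. On each of the three kinds of block, fix a metric which is a product near the boundary, and fix an oriented isometry of each boundary sphere with the round $S^2$. Attach each neck by the identity at one end and by a fixed reflection at the other. This gives a closed oriented Riemannian manifold $Y$.
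\end{construction}

The natural maps $Y\to G\to X^{(1)}$ induce isomorphisms on first homology. Each edge $e$ of $X$ has its own neck, with a coordinate $t_e\in[0,1]$ increasing along $e$. Let $D^2$ be the disc of radius 3.

\begin{lemma}\label{lem:tubes}
There are disjoint solid tori $N_f\subset Y$, one for each face $f$ of $X$, such that the core of $N_f$ projects to a loop homotopic to $\partial f$ in $X^{(1)}$. Each is the image of an orientation preserving embedding of $S^1\times D^2$ of distortion $\lesssim1$. Each block or neck meets at most $k$ of them, and they leave half of each neck untouched.
\end{lemma}
\begin{proof}
Fix a hemisphere of $S^2$ invariant under the reflection. In each kind of block, and for each pair of boundary spheres, fix a tube joining their hemispheres which is a product near its ends. Different tubes may intersect. The cycle $\partial f$ lifts to an embedded cycle of length at most $k^2$ in $G$. Following the fixed tubes along this cycle, and going straight through the necks, gives an embedding $\Phi_f\colon S^1\times D^2\to Y$ of distortion $\lesssim1$. After reflecting $D^2$ if necessary, it preserves orientation. Its image meets at most $k^2$ of the others.

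Now choose circles $\Phi_f(S^1\times\{z_f\})$ with $|z_f|\le1$ one at a time, each at distance at least $\eta$ from the earlier ones. For small $\eta$ only the earlier circles which meet the image of $\Phi_f$ matter. They have total length $\lesssim1$, so their $\eta$-neighbourhood is covered by $\lesssim1/\eta$ balls of radius $2\eta$. Each ball rules out a set of $z_f$ of area $\lesssim\eta^2$. So a choice is available when $\eta=k^{-C}$ with $C$ large. Let $N_f$ be the image of $S^1\times D_f$, where $D_f$ is the disc about $z_f$ of radius $k^{-C'}$, with $C'$ large enough to make these images disjoint.
\end{proof}

Give $N_f$ the coordinates $(x,r,y)$ of $S^1\times D^2$. Here $x\in\R/\Z$ increases along $\partial f$, and $(r,y)\in[0,3]\times\R/\Z$ are polar coordinates. Fix smooth functions $\rho,\chi\colon[0,\infty)\to[0,1]$ with
\[
\rho=0\text{ near }0,\quad \rho=1\text{ on }[\tfrac12,\infty),\qquad
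\chi=1\text{ on }[0,2],\quad \chi=0\text{ on }[\tfrac52,\infty).
\]

\begin{construction}[Surgery]
Let $q$ be a positive integer. For each face $f$ take a new copy $T_f$ of $S^1\times D^2$, with coordinates $(x',r,y')$ and standard metric $g_0$. Delete the core of $N_f$ and glue in $T_f$ along $\{r>0\}$ by
\[
x'=y-qx,\qquad y'=-x.
\]
Give $T_f$ the metric $\rho(r)g_Y+(1-\rho(r))g_0$. Call the resulting closed oriented manifold $M=M(X,q)$.
\end{construction}

The complement $E$ of the sets $\{r<1\}$ lies in both $Y$ and $M$, with the same metric tensor. The gluing map is linear with entries at most $q$ in absolute value, so $T_f\subset M$ has distortion $\lesssim_q1$.

\begin{prop}\label{prop:geometry}
The volume of $M$ is at least the number of vertices of $X$, and $\diam(M)\lesssim_q\diam(X)$. Multiplying lengths by some factor $\lambda$ with $1\le\lambda\lesssim_q1$ gives $M$ 1-bounded geometry.
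\end{prop}
\begin{proof}
Half of each neck lies in $E$ and has volume $2\pi$, which gives the first claim. Each $T_f$ has diameter $\lesssim_q1$. Two points of $E$ are joined in $Y$ by a path of length $\lesssim\diam(X)$ meeting $\lesssim\diam(X)$ of the $N_f$, and we can reroute it through the corresponding $T_f$, using each at most once. This gives the second claim. Finally, every point of $M$ is the centre of a coordinate ball, contained in $E$ or in some $T_f$, whose distortion and inverse radius are $\lesssim_q1$. So the curvature and the inverse injectivity radius are $\lesssim_q1$.
\end{proof}

This rescaling multiplies $P_0$, $P_1$ and the diameter by $\lambda$, and does not decrease the volume.

\section{From 2-complexes to expanding 3-manifolds}\label{sec:expansion}

Give the real cochains of $X$ the $\ell^p$ norm in the basis of cells. Let $\delta$ be the coboundary, $\partial$ its transpose, and $\Delta=\delta\partial+\partial\delta$ the Laplacian on 1-cochains. Both $\delta$ and $\partial$ have norm at most $k$. Theorem~\ref{thm:exist} consists of the two corollaries of the next result.

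\begin{theorem}\label{thm:transfer}
Suppose $X$ has degree at most $k$ and
\begin{equation}\label{eq:hyp}
\norm a_p\le k\norm{\Delta a}_p\qquad\text{for every 1-cochain }a.
\end{equation}
Then for some $q\lesssim1$, the manifold $M=M(X,q)$ is a rational homology sphere with $P_0(M,p)\lesssim1$ and $P_1(M,p)\lesssim1$.
\end{theorem}

\begin{corollary}\label{cor:l1}
Part (1) of Theorem~\ref{thm:exist} holds.
\end{corollary}
\begin{proof}
Let $X$ be the 2-skeleton of $[0,1]^n$, $n\ge2$, with edges oriented in the positive coordinate directions. It has $2^n$ vertices, diameter $n$, and degree at most $k=n^2$. Two perpendicular edges which meet contribute opposite entries to $\delta\partial$ and $\partial\delta$. Hence
\[
\Delta a(e)=(n+1)a(e)-\sum_{e'}a(e'),
\]
where $e'$ runs over the $n-1$ edges opposite to $e$ in a square. So $\norm{\Delta a}_1\ge2\norm a_1$. By Theorem~\ref{thm:transfer}, Proposition~\ref{prop:geometry} and \eqref{eq:dictionary}, the rescaled manifold has 1-bounded geometry, volume at least $2^n$, and $1/h_i\le n^{C}$ for $i=0,1,2$.
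\end{proof}

\begin{corollary}\label{cor:l2}
Part (2) of Theorem~\ref{thm:exist} holds.
\end{corollary}
\begin{proof}
The finitely presented group $\Gamma=\SL_3(\Z)$ has property (T), so $H^1(\Gamma,V)=0$ for every orthogonal representation on a real Hilbert space $V$ \cite[Sections 1.7 and 2.12]{BHV}. Let $X_0$ be a finite simplicial 2-complex with fundamental group $\Gamma$, and let $X_n$ be the cover given by the principal congruence subgroup $\Gamma_n$ of level $n$. These complexes have bounded degree and their sizes tend to infinity. By Theorem~\ref{thm:transfer} and Proposition~\ref{prop:geometry}, it suffices to check \eqref{eq:hyp} for $p=2$ with one $k$ for all $n$.

We recall the standard argument (compare \cite{BN,BS}). If there is no such $k$, there are unit 1-cochains $a_i$ on some $X_{n_i}$ with $\norm{\Delta a_i}_2\to0$. Regard $a_i$ as a cochain on $X_0$ with coefficients in $\ell^2(\Gamma/\Gamma_{n_i})$. Then $\delta$ and $\partial$ are given by fixed finite matrices over $\Z\Gamma$. So the $a_i$ define a unit cochain $a$, with coefficients in an ultraproduct $V$ of these representations, such that $\Delta a=0$. Thus $\delta a=0$ and $\partial a=0$. Since $H^1(X_0,V)=H^1(\Gamma,V)=0$, we have $a=\delta b$ for some $b$. Then $\langle a,a\rangle=\langle\partial a,b\rangle=0$, a contradiction.
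\end{proof}

For the rest of the section assume \eqref{eq:hyp}, and write $\norm\cdot$ for $\norm\cdot_p$. Local estimates are combined by summing their $p$-th powers. We first treat the manifold before surgery.

\begin{lemma}\label{lem:Y}
We have $P_0(Y,p)\lesssim1$ and $P_1(Y,p)\lesssim1$.
\end{lemma}
\begin{proof}
For a vertex $v$ of $G$, let $U_v$ be its block together with the adjacent necks. The $U_v$ are simply connected and have three possible isometry types.

Given a 1-form $\alpha$, Lemma~\ref{lem:local} gives $\alpha=du_v+\beta_v$ on $U_v$, with $\norm{\beta_v}\lesssim\norm{d\alpha|_{U_v}}$. On the neck from $v$ to $w$, with coordinate $t$, we have $d(u_w-u_v)=\beta_v-\beta_w$. So there $u_w-u_v$ differs by a constant from a function $g$ with $\norm g+\norm{dg}\lesssim\norm{\beta_v}+\norm{\beta_w}$. Let $\zeta$ be $du_v$ on the block of $v$, and $d(u_v+\rho(t)g)$ on this neck. Then $\zeta$ is a smooth closed form on $Y$ and $\norm{\alpha-\zeta}\lesssim\norm{d\alpha}$.

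Given a function $u$, Lemma~\ref{lem:local} approximates it on $U_v$ by a constant $c_v$. Comparing on the common neck gives $|c_v-c_w|\lesssim\norm{du|_{U_v\cup U_w}}$ for adjacent $v,w$. Each vertex of $X$ was replaced by a path of at most $k$ vertices. Choosing one $c_v$ from each path gives a 0-cochain $b$ on $X$ with $\norm{\delta b}\lesssim\norm{du}$, and the step function on $Y$ defined by $b$ is at distance $\lesssim\norm{du}$ from $u$. Since $\Delta$ commutes with $\delta\partial$ and $\delta\partial\delta b=\Delta\delta b$, the cochain $b-\partial\Delta^{-1}\delta b$ is closed, hence a constant $c$. By \eqref{eq:hyp}, $\norm{b-c}\le k^2\norm{\delta b}$. Therefore $\norm{u-c}\lesssim\norm{du}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:transfer}]
We will choose $q\lesssim1$, depending only on $k$, so that for every 1-form $\alpha$ on $M$ there is a function $u$ with
\begin{equation}\label{eq:goal}
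\norm{\alpha-du}\lesssim\norm{d\alpha}.
\end{equation}
This bounds $P_1(M,p)$. It also shows that closed 1-forms are exact, so that $M$ is a rational homology sphere.

\smallskip
\emph{Step 1: make $\alpha$ standard on the solid tori.}
The class of $dx'$ spans $H^1(T_f,\R)$. By Lemma~\ref{lem:local}, inside $T_f$ we can write
\[
\alpha=m_f\,dx'+du_f+\beta_f,\qquad m_f\in\R,\qquad \norm{\beta_f}\lesssim_q\norm{d\alpha|_{T_f}}.
\]
Subtract $\sum_f\bigl(d(\chi u_f)+\chi\beta_f\bigr)$ from $\alpha$, where $\chi=\chi(r)$. This changes $\alpha$ by an exact form plus a form of norm $\lesssim_q\norm{d\alpha}$. It changes $d\alpha$ by $\sum_f(d\chi\wedge\beta_f+\chi\,d\alpha)$, which also has norm $\lesssim_q\norm{d\alpha}$. So it suffices to prove \eqref{eq:goal} when
\[
\alpha=m_f\,dx'\qquad\text{on }\{r\le2\}\subset T_f,\text{ for every }f.
\]
Now $d\alpha$ is supported in $E$. Put $\eps=\norm{d\alpha}$ and regard $m=(m_f)$ as a 2-cochain on $X$.

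\smallskip
\emph{Step 2: move to $Y$ and compute periods.}
Since $dx'=dy-q\,dx$, there is a smooth form $\alpha_Y$ on $Y$ equal to $\alpha$ on $E$ and to $m_f(\rho(r)\,dy-q\,dx)$ on $\{r\le2\}\subset N_f$. Its derivative is
\begin{equation}\label{eq:curl}
d\alpha_Y=d\alpha+\sum_fm_f\,d\rho\wedge dy .
\end{equation}
The slope $q$ does not appear in \eqref{eq:curl}. So Lemma~\ref{lem:Y} gives
\begin{equation}\label{eq:beta}
\alpha_Y=\zeta+\beta,\qquad d\zeta=0,\qquad\norm\beta\lesssim\eps+\norm m .
\end{equation}
Represent the class $[\zeta]\in H^1(Y,\R)=H^1(X^{(1)},\R)$ by the 1-cochain $a$ orthogonal to the coboundaries, so that $\partial a=0$.

The form $d\rho\wedge dy$ on $N_f$ is Poincar\'e dual to the core of $N_f$. Its integral over a sphere $\{t_e=t\}$, cooriented by $dt_e$, is therefore the coefficient of $e$ in $\partial f$. Integrating \eqref{eq:curl} over this sphere gives
\[
0=\int_{\{t_e=t\}}d\alpha+(\partial m)(e).
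\]
Next integrate $\alpha_Y=\zeta+\beta$ around a circle $S^1\times\{z\}\subset N_f$ with $|z|\le1$. This gives
\[
-qm_f=(\delta a)(f)+\int_{S^1\times\{z\}}\beta .
\]
Averaging the first identity over $t$ and the second over $z$, we obtain
\begin{equation}\label{eq:periods}
\norm{\partial m}\lesssim\eps,\qquad\norm{\delta a+qm}\lesssim\norm\beta\lesssim\eps+\norm m .
\end{equation}

\smallskip
\emph{Step 3: choose the slope.}
Since $\partial a=0$, we have $\Delta a=\partial(\delta a+qm)-q\,\partial m$. By \eqref{eq:hyp} and \eqref{eq:periods}, $\norm a\lesssim q\eps+\norm m$. Hence
\[
q\norm m\le\norm{\delta a+qm}+k\norm a\le K(q\eps+\norm m),
\]
where $K$ is a fixed integer power of $k$. Take $q=2K$. Then $\norm m\le q\eps$, and $\lesssim_q$ now means the same as $\lesssim$. Thus
\[
\norm m+\norm a+\norm\beta\lesssim\eps .
\]

\smallskip
\emph{Step 4: return to $M$.}
The closed form $\sum_ea(e)\,d(\rho(t_e))$, supported in the necks, is cohomologous to $\zeta$ and has norm $\lesssim\eps$. By \eqref{eq:beta} there is therefore a function $u$ on $Y$ with $\norm{\alpha_Y-du}\lesssim\eps$. On the union of the sets $\{r\le2\}\subset N_f$, the form $\alpha_Y$ has norm $\lesssim\norm m\lesssim\eps$, so $du$ has norm $\lesssim\eps$ there too. Let $c_f$ be the constant which Lemma~\ref{lem:local} provides for $u$ on $\{r\le2\}\subset N_f$. Subtracting $\sum_f\chi(2r)(u-c_f)$ from $u$ changes $du$ by a form of norm $\lesssim\eps$, and makes $u$ constant on each $\{r\le1\}$. So $u$ now defines a smooth function on $M$. The form $\alpha-du$ equals $\alpha_Y-du$ on $E$ and $m_f\,dx'$ on $\{r<1\}\subset T_f$. This proves \eqref{eq:goal}.

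\smallskip
It remains to bound $P_0(M,p)$. Given a function $u$ on $M$, take constants $c_f$ from Lemma~\ref{lem:local} on $T_f$ and subtract $\sum_f\chi(r)(u-c_f)$. This changes $u$ and $du$ by terms of norm $\lesssim\norm{du}$. The new function is constant on each $\{r\le2\}$, so it is also a function on $Y$. For such functions and their derivatives, the norms on $M$ and on $Y$ agree up to a factor $\lesssim1$. The bound now follows from Lemma~\ref{lem:Y}.
\end{proof}

\section{Torsion homology and the universal abelian cover}\label{sec:torsion}

Throughout this section $M$ is a Riemannian rational homology 3-sphere, $A=H_1(M,\Z)$, and $\pi\colon\widetilde M\to M$ is the universal abelian cover, with deck group $A$. We bound $\diam(\widetilde M)$ from above and from below.

\subsection{An upper bound from subset sums}

\begin{lemma}\label{lem:diam}
We have $\diam(\widetilde M)\le\bigl(2+3(\log_2|A|)^2\bigr)\diam(M)$.
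\end{lemma}
\begin{proof}
Put $D=\diam(M)$. Triangulate $M$ with oriented edges of length at most $\eps$, and join a basepoint to each vertex by a shortest path. Each edge $e$ then closes up to a based loop of length at most $2D+\eps$. Let $s(e)\in A$ be its class. Extended linearly, $s$ sends each integral simplicial 1-cycle to its homology class.

Among the elements $s(e)$ choose a maximal family $s_1,\dots,s_n$ whose $2^n$ subset sums are distinct. Then $n\le\log_2|A|$. Let $\phi\colon\Z^n\to A$ send the $i$-th basis vector to $s_i$. By maximality each $s(e)$ is a difference of two subset sums, so $s(e)=\phi(v(e))$ for some $v(e)\in\{-1,0,1\}^n$. Extend $v$ linearly to 1-chains. For each triangle $\tau$, the vector $v(\partial\tau)$ lies in $\ker\phi$ and has $\ell^1$ norm at most $3n$.

Let $z$ be an integral simplicial 1-cycle. It is a boundary over $\R$, so $v(z)$ lies in the real span of the vectors $v(\partial\tau)$. Write $v(z)=\sum_j\lambda_jv(\partial\tau_j)$ with at most $n$ terms, and let $\mu_j$ be an integer nearest to $\lambda_j$. The integer vector
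\[
w=v(z)-\sum_j\mu_jv(\partial\tau_j)=\sum_j(\lambda_j-\mu_j)v(\partial\tau_j)
\]
satisfies $\phi(w)=[z]$ and $\norm w_1\le\frac32n^2$. So every element of $A$ is represented by a based loop of length at most $\frac32n^2(2D+\eps)$. This bounds the distance between any two lifts of the basepoint, and every point of $\widetilde M$ is within $D$ of some lift. Let $\eps\to0$.
\end{proof}

\subsection{A lower bound from topological overlap}
We follow \cite[Section 6]{Zung}, using integral currents \cite{Federer}. Here $\norm\cdot$ denotes mass. The first lemma is a case of the classical fact that real and integral fillings of codimension at most one are equally efficient \cite{Federer74}.

\begin{lemma}\label{lem:integral}
Let $z$ be a piecewise smooth integral 1-cycle which is zero in $A$, or any integral 2-cycle, and let $i$ be its dimension. Then $z$ bounds an integral current of mass at most $\norm z/h_i(M)$.
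\end{lemma}
\begin{proof}
The heat flow approximates $z$ weakly by smooth cycles whose masses tend to $\norm z$. A weak limit of nearly optimal fillings of these is a real current $R$ with $\partial R=z$ and $\norm R\le\norm z/h_i(M)$. There is also an integral current $Z$ with $\partial Z=z$. For $i=2$ this holds because $H_2(M,\Z)=H^1(M,\Z)=0$.

If $i=2$, then $Z$ is an integer valued function and $R=Z+c$ for a constant $c$. The mass of $Z+c$ is affine in $c$ between consecutive integers, so some integer $c$ does at least as well.

If $i=1$, then $R-Z=\partial u$ for a function $u$ of bounded variation, because $H_2(M,\R)=0$. For almost every $t\in[0,1]$, the current $Z_t=Z+\partial\lfloor u+t\rfloor$ is an integral filling of $z$. On a ball disjoint from $z$ we have $Z=\partial g$ with $g$ integer valued, so $R=\partial(g+u)$ and $Z_t=\partial\lfloor g+u+t\rfloor$. By the coarea formula, the mass measure of $R$ on this ball is the average of those of the $Z_t$. The support of $z$ has zero area, so it carries no mass of $Z_t$. Hence $\int_0^1\norm{Z_t}\,dt\le\norm R$, and some $Z_t$ will do.
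\end{proof}

\begin{lemma}[{\cite[Lemma 6.9]{Zung}}]\label{lem:overlap}
We have $h_1(M)h_2(M)\vol(M)\le24\diam(\widetilde M)$.
\end{lemma}
\begin{proof}
Put $\widetilde D=\diam(\widetilde M)$ and $h_i=h_i(M)$. Triangulate $\widetilde M$ smoothly so that each simplex of positive dimension has mass at most $\eps$. For each vertex $v$, let $Hv$ be the projection to $M$ of a shortest path from a fixed basepoint to $v$. For each edge $\sigma$, and then each triangle $\sigma$, let $H\sigma$ be the integral filling given by Lemma~\ref{lem:integral} of the cycle $\pi\sigma-H\partial\sigma$. The lemma applies to an edge because this cycle is then the projection of a loop in $\widetilde M$, and so is zero in $A$. We get $\norm{H\sigma}\le2\widetilde D/h_1+O(\eps)$ for edges and $\norm{H\sigma}\le6\widetilde D/(h_1h_2)+O(\eps)$ for triangles.

For a positively oriented tetrahedron $\sigma$, the integral 3-cycle $\pi\sigma-H\partial\sigma$ is an integer multiple of $[M]$, and its mass is at most $24\widetilde D/(h_1h_2)+O(\eps)$. These cycles sum to $\pi[\widetilde M]=|A|\,[M]$. So one of them is nonzero and has mass at least $\vol(M)$. Let $\eps\to0$.
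\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:torsion}]
Multiply the inequality of Lemma~\ref{lem:overlap} by $h_0(M)=2/\diam(M)$ and apply Lemma~\ref{lem:diam}. For the second assertion take $c_k=\inf_{N\ge1}N/(96+144(\log_2N)^2)^k$, which is positive.
\end{proof}

\section{Questions}\label{sec:questions}

\begin{question}
Can the exponent 2 in Lemma~\ref{lem:diam} be lowered to 1?
\end{question}
This is Zung's question \cite[Question 7.3]{Zung}; see \cite{Zamora} for a related conjecture of Petrunin. Our argument pays one logarithm for the number of vectors $v(\partial\tau_j)$ and another for their norms. Removing either would give an exponential lower bound on torsion in Theorem~\ref{thm:torsion}.

\begin{question}
Does a single sequence of manifolds satisfy both parts of Theorem~\ref{thm:exist}?
\end{question}
The hypercube satisfies \eqref{eq:hyp} for $p=2$ as well as $p=1$. Its degree grows, however, so Theorem~\ref{thm:transfer} bounds the spectral gap of those examples from below only by a negative power of $\log\vol(M_n)$.

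\end{document}
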